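\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Mf}{\mathcal M_f(X)}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\bU}{\mathbf U}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Short Construction of Analytic Paths of Ergodic Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

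\begin{abstract}
Hou and Tian proved that uniformly hyperbolic systems carry analytic paths of ergodic measures with affinely varying Birkhoff averages and prescribed endpoint entropies. We give a short proof of their theorem, including its form for quotient averages and $v$-dimension, from the textbook properties of the pressure. One convexity lemma joins any two H\"older equilibrium measures. It is used first to find the endpoints and then to connect them. The same lemma yields their theorems on Hausdorff dimension and, after their reduction to a horseshoe, on center Lyapunov exponents.
\end{abstract}

\tableofcontents

\section{Introduction}

Along the segment between two invariant measures, entropy and all integrals vary affinely. The interior points of the segment, however, are not ergodic. This suggests a question:
\begin{quote}\itshape
How much of the behavior of a segment can be kept along a path of ergodic measures?
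\end{quote}

The realization of intermediate entropies by ergodic measures goes back to Katok's horseshoes \cite{Katok}, and Dong, Hou and Tian \cite{DHT} studied it with Birkhoff averages held fixed. Paths of ergodic measures were constructed by Sigmund \cite{Sig77}. Multifractal analysis describes the largest entropy compatible with given averages \cite{BSa,BSS,Jen,KW}. Recently Hou and Tian \cite{HT} combined these themes and obtained analytic paths with prescribed averages and prescribed endpoint entropies. Our purpose is to give a simpler proof of their results.

Let $f$ be a continuous map of a compact metric space $(X,\rho)$. Write $\Mf$ and $\mathcal M_f^e(X)$ for its invariant and its ergodic probability measures, and put $S_ng=\sum_{k<n}g\circ f^k$. For $\Phi=(\varphi_1,\dots,\varphi_d)\in C(X)^d$ and $\alpha\in\R^d$ let
\[
\cP(\mu)=\int\Phi\,d\mu,\qquad
K_\alpha=\Big\{x\in X:\ \tfrac1nS_n\Phi(x)\to\alpha\Big\}.
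\]
A function on $[0,1]$ is called analytic if it extends real analytically to a neighborhood of $[0,1]$. As in \cite{HT}, the systems considered are:
\begin{enumerate}
\item[(S1)] one-sided or two-sided subshifts of finite type;
\item[(S2)] locally maximal hyperbolic sets of $C^{1+\varepsilon}$ diffeomorphisms;
\item[(S3)] repellers of $C^{1+\varepsilon}$ maps.
\end{enumerate}
The main theorem is the following. Our theorems carry the same letters as in \cite{HT}.

\begin{theoremalph}\label{thmA}
Let $(X,f)$ be a topologically transitive system of type {\rm(S1)}, {\rm(S2)} or {\rm(S3)}, and let $\Phi:X\to\R^d$ be H\"older. Suppose that $\tilde\alpha,\hat\alpha\in\Int\cP(\Mf)$, $0<\tilde h\le\htop(f,K_{\tilde\alpha})$ and $0<\hat h\le\htop(f,K_{\hat\alpha})$. Then there are ergodic measures $\{\mu_t\}_{t\in[0,1]}$ such that
\begin{enumerate}
\item $\int\psi\,d\mu_t$ is analytic in $t$ for each H\"older function $\psi$;
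\item $h_{\mu_t}(f)$ is analytic in $t$, with minimum $\min\{\tilde h,\hat h\}$;
\item $h_{\mu_0}(f)=\tilde h$ and $h_{\mu_1}(f)=\hat h$;
\item $\cP(\mu_t)=(1-t)\tilde\alpha+t\hat\alpha$ for all $t$;
\item each $\mu_t$ has support $X$, and is Bernoulli if $(X,f)$ is topologically mixing.
\end{enumerate}
\end{theoremalph}

A hyperbolic set is \emph{average conformal} if each ergodic measure on it has a single positive and a single negative Lyapunov exponent. Let $\dim_H(\alpha)$ be the supremum of the Hausdorff dimensions $\dim_H\mu$ of the ergodic measures with $\cP(\mu)=\alpha$.

\begin{theoremalph}\label{thmB}
Let $(X,f)$ be a topologically transitive, average conformal system of type {\rm(S2)}, and let $\Phi:X\to\R^d$ be H\"older. Suppose that $\tilde\alpha,\hat\alpha\in\Int\cP(\Mf)$, $0<\tilde h\le\dim_H(\tilde\alpha)$ and $0<\hat h\le\dim_H(\hat\alpha)$. Then there are ergodic measures $\{\mu_t\}_{t\in[0,1]}$ satisfying items 1, 4 and 5 of Theorem~\ref{thmA}, such that $\dim_H\mu_t$ is analytic in $t$, $\dim_H\mu_0=\tilde h$ and $\dim_H\mu_1=\hat h$.
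\end{theoremalph}

In \cite{HT} the two upper bounds in Theorem~\ref{thmB} are strict. Our proof also covers equality.

Now let $f$ be a $C^{1+\varepsilon}$ diffeomorphism of a closed manifold $M$ with a partially hyperbolic splitting $E^{ss}\oplus E^c\oplus E^{uu}$, where $\dim E^c=1$. Put $\varphi^c=\log\|Df|_{E^c}\|$ and $\chi^c(\mu)=\int\varphi^c\,d\mu$. Let $\chi_{\min}$ and $\chi_{\max}$ be the infimum and supremum of $\chi^c$ over ergodic measures, and let $H(\chi)$ be the supremum of the entropies of ergodic measures with $\chi^c(\mu)=\chi$.

\begin{theoremalph}\label{thmC}
Suppose that both strong foliations of $f$ are minimal and that $f$ has blender-horseshoes of stable and of unstable type (see \cite{DGZ}). Let $\tilde\chi,\hat\chi\in(\chi_{\min},\chi_{\max})$ satisfy $\tilde\chi\hat\chi>0$, and let $0<\tilde h<H(\tilde\chi)$ and $0<\hat h<H(\hat\chi)$. Then there are ergodic measures $\{\mu_t\}_{t\in[0,1]}$ on $M$ satisfying items 1, 2 and 3 of Theorem~\ref{thmA}, with $\chi^c(\mu_t)=(1-t)\tilde\chi+t\hat\chi$ for all $t$.
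\end{theoremalph}

\subsection*{Methods of proof}

Hou and Tian add to $\Phi$ a coordinate built from four disjoint families of $2^d$ periodic orbits. They prove that the relevant points are interior to the enlarged rotation set, apply the multifractal theorems of Barreira, Saussol and Schmeling \cite{BSS} there, and control the spectrum at the boundary. The non-mixing case is then treated separately.

We begin instead by joining two \emph{arbitrary} equilibrium measures $\mu_0,\mu_1$ of H\"older potentials. Take a finite-dimensional space of potentials containing those of $\mu_0$ and $\mu_1$, with the trivial directions removed. On it the two functions $g\mapsto P(g)-\int g\,d\mu_i$ are strictly convex and have critical points, so they tend to infinity. Their convex combinations therefore have minimum points, and these points are the potentials of the path (Lemma~\ref{join}). No enlarged rotation set has to be examined.

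The same lemma shows that the equilibrium measures with a given average form a path-connected set, so their entropies fill an interval. To find the endpoints we then need only one such measure of large entropy and one of small entropy. No multifractal theorem is quoted, and the mixing and transitive cases are handled together. Theorem~\ref{thmB} no longer needs the multi-horseshoe results of \cite{DHT}.

What is new here is this arrangement; the individual tools are known. Prescribing averages by minimizing the pressure is standard \cite{BSa,BSS,Jen,KW}. In particular, Lemma~\ref{level}(1) is the existence part of a theorem of Giulietti, Kloeckner, Lopes and Marcon \cite[Theorem~G]{GKLM}, who also study the functional $P(g)-\int g\,d\mu$. Lemma~\ref{join} is an instance of Legendre duality \cite[\S26]{Rock}, and its paths are the analogues of the mixture geodesics of an exponential family \cite{AN}. Lemma~\ref{cover} is the easy half of the conditional variational principle of \cite{BSS}. Sun \cite{Sun} obtained intermediate entropies, without constraints, by lowering the temperature. The use of the distance to finitely many periodic orbits is taken from \cite{HT}, as is the reduction of Theorem~\ref{thmC} to a hyperbolic set. All three lemmas are proved below.

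\subsection*{Outline of the paper}

Section~\ref{prelim} lists the classical facts that we use. Section~\ref{entropy} contains the whole proof of Theorem~\ref{thmA}, in the more general form of Theorem~\ref{thmD}. Theorems~\ref{thmB} and~\ref{thmC} are deduced in Sections~\ref{dimension} and~\ref{center}.

\section{Preliminaries}\label{prelim}

\subsection{Pressure and $v$-dimension}

Let $\cU$ be a finite open cover of $X$. A word $\bU=(U_0,\dots,U_{n-1})\in\cU^n$ determines the set $X(\bU)=\bigcap_{k<n}f^{-k}U_k$. We consider only words for which this set is nonempty, and put $g(\bU)=\sup_{X(\bU)}S_ng$ for $g\in C(X)$. A family of words covers $Z\subset X$ if the sets $X(\bU)$ do. The topological pressure is
\begin{equation}\label{pressure}
P(g)=\lim_{\diam\cU\to0}\ \lim_{n\to\infty}\frac1n\log\min_\Gamma\sum_{\bU\in\Gamma}e^{g(\bU)},
\end{equation}
where $\Gamma\subset\cU^n$ runs over the covers of $X$. The variational principle states that
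\[
P(g)=\sup\Big\{h_\mu(f)+\int g\,d\mu:\ \mu\in\Mf\Big\};
\]
see \cite[Chapter~2]{Bowen}. A measure attaining the supremum is an \emph{equilibrium measure} of $g$.

Let $v\in C(X)$ be positive. Define $\dim_{v,\cU}Z$ as the infimum of the numbers $s$ with
\[
\lim_{N\to\infty}\inf_\Gamma\sum_{\bU\in\Gamma}e^{-sv(\bU)}=0,
\]
where $\Gamma$ now runs over the covers of $Z$ by words of length at least $N$. The \emph{$v$-dimensions} $\dim_vZ$ and $\dim_v\mu$ are the limits of $\dim_{v,\cU}Z$ and of $\inf\{\dim_{v,\cU}Z:\mu(Z)=1\}$ as $\diam\cU\to0$. For $v\equiv1$, $\dim_vZ$ is the Bowen entropy $\htop(f,Z)$. By \cite{BSc},
\begin{equation}\label{dimv}
\dim_v\mu=\frac{h_\mu(f)}{\int v\,d\mu}\qquad\text{for all }\mu\in\mathcal M_f^e(X).
\end{equation}

\subsection{Equilibrium measures of H\"older potentials}

A measure is \emph{periodic} if it is equidistributed on a periodic orbit, and \emph{Bernoulli} if its natural extension is isomorphic to a Bernoulli shift. Let $\cN$ be the vector space of H\"older functions whose integral is the same for all invariant measures. The following facts are classical \cite{Bowen,PP,PU,Ruelle,Sig70}.

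\begin{proposition}\label{standard}
Let $(X,f)$ be a topologically transitive system of type {\rm(S1)}, {\rm(S2)} or {\rm(S3)}.
\begin{enumerate}
\item[(1)] The entropy is bounded and upper semicontinuous on $\Mf$.
\item[(2)] The periodic measures are weak$^*$ dense in $\Mf$.
\item[(3)] A H\"older function $g$ has exactly one equilibrium measure $m_g$. It is ergodic, has support $X$, and is Bernoulli if $(X,f)$ is topologically mixing.
\item[(4)] $P$ is real analytic on every finite-dimensional space of H\"older functions. For H\"older $g$ and $w$,
\[
\frac{d}{ds}\Big|_{s=0}P(g+sw)=\int w\,dm_g,
\qquad
\frac{d^2}{ds^2}\Big|_{s=0}P(g+sw)>0\quad\text{if }w\notin\cN.
\]
\end{enumerate}
\end{proposition}

All of these are also quoted in \cite{HT}, except the last inequality. For mixing subshifts of finite type that inequality is in \cite[Chapter~4]{PP}: the second derivative is the asymptotic variance of $w$, which vanishes only if $w$ is cohomologous to a constant. It passes to the other cases in the usual way. A transitive subshift of period $r$ has a component $X_0$ on which $f^r$ is mixing, and $rP(g)$ is the pressure of $S_rg$ for $f^r|_{X_0}$. In cases (S2) and (S3), a Markov partition gives a H\"older coding by a transitive subshift of finite type, which preserves pressure and is onto on invariant measures.

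We write $\cG=\{m_g:\ g\text{ is H\"older}\}$.

\section{Paths with prescribed averages and entropy}\label{entropy}

Throughout this section $(X,f)$ is a topologically transitive system of type (S1), (S2) or (S3).

\subsection{The $v$-dimensional statement}

Fix H\"older functions $\varphi_1,\dots,\varphi_d$ and positive H\"older functions $\psi_1,\dots,\psi_d,v$. We extend the notation of the introduction, which is the case $\psi_i\equiv1$, by setting
\[
\cP(\mu)=\Big(\frac{\int\varphi_i\,d\mu}{\int\psi_i\,d\mu}\Big)_{i=1}^d,\qquad
K_\alpha=\Big\{x\in X:\ \frac{S_n\varphi_i(x)}{S_n\psi_i(x)}\to\alpha_i\text{ for all }i\Big\}.
\]

\begin{theoremalph}\label{thmD}
Suppose that $\tilde\alpha,\hat\alpha\in\Int\cP(\Mf)$, $0<\tilde h\le\dim_vK_{\tilde\alpha}$ and $0<\hat h\le\dim_vK_{\hat\alpha}$. Then there are ergodic measures $\{\mu_t\}_{t\in[0,1]}$ such that
\begin{enumerate}
\item $\int\psi\,d\mu_t$ is analytic in $t$ for each H\"older function $\psi$;
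\item $\dim_v\mu_t$ is analytic in $t$, with minimum $\min\{\tilde h,\hat h\}$;
\item $\cP(\mu_0)=\tilde\alpha$, $\dim_v\mu_0=\tilde h$, $\cP(\mu_1)=\hat\alpha$ and $\dim_v\mu_1=\hat h$;
\item $\cP(\mu_t)=\cP\big((1-t)\mu_0+t\mu_1\big)$ for all $t$;
\item each $\mu_t$ has support $X$, and is Bernoulli if $(X,f)$ is topologically mixing.
\end{enumerate}
\end{theoremalph}

By item 4, $\cP(\mu_t)$ is analytic in $t$, is constant if $\tilde\alpha=\hat\alpha$, and equals $(1-t)\tilde\alpha+t\hat\alpha$ if all $\psi_i\equiv1$. So this statement contains \cite[Theorem~D]{HT}, where the minimum in item 2 is identified only for $\psi_i\equiv1$.

\subsection{Auxiliary lemmas}

\subsubsection{Joining two equilibrium measures}

\begin{lemma}\label{join}
Let $\mu_0,\mu_1\in\cG$, and let $W$ be a finite set of H\"older functions. There is a path $\{\mu_t\}_{t\in[0,1]}\subset\cG$ from $\mu_0$ to $\mu_1$ such that
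\begin{enumerate}
\item[(1)] $t\mapsto\int\psi\,d\mu_t$ is analytic for every H\"older $\psi$, and affine for $\psi\in W$;
\item[(2)] $t\mapsto h_{\mu_t}(f)$ is analytic and concave.
\end{enumerate}
\end{lemma}

\begin{proof}
Add to $W$ a potential of $\mu_0$ and a potential of $\mu_1$. Let $w=(w_1,\dots,w_k)$ be a maximal subfamily of $W$ that is linearly independent modulo $\cN$. Every element of $W$ then differs from some $\ip qw$, $q\in\R^k$, by an element of $\cN$. Adding an element of $\cN$ to a potential does not change its equilibrium measure. Hence $\mu_i=m_{\ip{q_i}w}$ for some $q_0,q_1\in\R^k$, and affinity needs to be checked only for $w$. (If $k=0$, the constant path works.)

By Proposition~\ref{standard}(4), the function $p(q)=P(\ip qw)$ is analytic, its Hessian is positive definite, and $\nabla p(q)=\int w\,dm_{\ip qw}$. So $\nabla p$ is injective, and by the inverse function theorem it is an analytic diffeomorphism onto an open set. Put
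\[
b_t=(1-t)\nabla p(q_0)+t\nabla p(q_1),\qquad L_t(q)=p(q)-\ip q{b_t}.
\]
The strictly convex functions $L_0$ and $L_1$ have the critical points $q_0$ and $q_1$, so both tend to $+\infty$ as $|q|\to\infty$. The same is then true of $L_t=(1-t)L_0+tL_1$ for $t\in[0,1]$. Thus $L_t$ has a minimum point $q_t$, and $q_t=(\nabla p)^{-1}(b_t)$ is analytic in $t$.

Let $\mu_t=m_{\ip{q_t}w}$. Then $\int w\,d\mu_t=b_t$ is affine in $t$, and
\[
\int\psi\,d\mu_t=\frac{\partial}{\partial s}\Big|_{s=0}P\big(\ip{q_t}w+s\psi\big)
\]
is analytic in $t$ for every H\"older $\psi$. Finally,
\[
h_{\mu_t}(f)=p(q_t)-\ip{q_t}{b_t}=\min_qL_t(q).
\]
The middle expression is analytic in $t$. The last is a minimum of affine functions of $t$, hence concave.
\end{proof}

\subsubsection{Equilibrium measures with a given average}

Fix $\alpha\in\Int\cP(\Mf)$ and put $F=(\varphi_i-\alpha_i\psi_i)_{i=1}^d$, so that $\cP(\mu)=\alpha$ exactly when $\int F\,d\mu=0$. Let $\cG_\alpha=\{\mu\in\cG:\cP(\mu)=\alpha\}$.

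\begin{lemma}\label{level}
{\rm(1)} For every H\"older $g$ there is $q\in\R^d$ with $m_{g+\ip qF}\in\cG_\alpha$.

{\rm(2)} $\cG_\alpha$ contains measures of arbitrarily small entropy.
\end{lemma}

\begin{proof}
Given a unit vector $q$, choose $\eta>0$ and $\mu\in\Mf$ with $\cP(\mu)=\alpha+\eta q$. Then
\[
\int\ip qF\,d\mu=\eta\sum_iq_i^2\int\psi_i\,d\mu>0.
\]
By Proposition~\ref{standard}(2), the integral of $\ip qF$ is also positive for some periodic measure. Since the unit sphere is compact, there are finitely many periodic measures $\omega_j$ and a number $\kappa>0$ such that $\max_j\int\ip qF\,d\omega_j\ge\kappa|q|$ for all $q\in\R^d$. Let $Z$ be the finite set formed by their orbits. The variational principle gives
\begin{equation}\label{key}
P\big(g+\ip qF\big)\ \ge\ \min_Zg+\kappa|q|.
\end{equation}

(1) By \eqref{key}, the function $q\mapsto P(g+\ip qF)$ has a minimum point. There its gradient $\int F\,dm_{g+\ip qF}$ vanishes.

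(2) Let $u(x)=\rho(x,Z)$, and let $\nu_n\in\cG_\alpha$ be the measure given by (1) for the Lipschitz function $g=-nu$. Since $\int F\,d\nu_n=0$ and $u|_Z=0$, inequality \eqref{key} yields
\[
h_{\nu_n}(f)-n\int u\,d\nu_n\ge0.
\]
The entropy is bounded, so $\int u\,d\nu_n\to0$. Every accumulation point of $(\nu_n)$ is therefore carried by the finite set $Z$ and has zero entropy. By upper semicontinuity, $h_{\nu_n}(f)\to0$.
\end{proof}

\begin{corollary}\label{ivt}
Let $D(\mu)=c(\mu)h_\mu(f)$, where $c:\Mf\to(0,\infty)$ is continuous. If $0<\delta\le D(\mu)$ for some $\mu\in\cG_\alpha$, then $D$ takes the value $\delta$ on $\cG_\alpha$.
\end{corollary}

\begin{proof}
Since $c$ is bounded, Lemma~\ref{level}(2) gives $\mu'\in\cG_\alpha$ with $D(\mu')<\delta$. Join $\mu'$ to $\mu$ by Lemma~\ref{join}, with $W$ the set of coordinates of $F$. The path stays in $\cG_\alpha$. It is weak$^*$ continuous, because H\"older functions are dense in $C(X)$, and its entropy is continuous. So the intermediate value theorem applies to $D$ along the path.
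\end{proof}

The last lemma translates the hypothesis on $\dim_vK_\alpha$ into a statement about pressure.

\begin{lemma}\label{cover}
If $0<\delta\le\dim_vK_\alpha$, then $P(\ip qF-\delta v)\ge0$ for every $q\in\R^d$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $q$. By continuity of $P$ there are $s\in(0,\delta)$ and $\eta>0$ such that $g=\ip qF-sv$ has $P(g)<-2\eta$. By \eqref{pressure}, for every sufficiently fine $\cU$ and all large $n$ there is a cover $\Gamma_n\subset\cU^n$ of $X$ with $\sum_{\bU\in\Gamma_n}e^{g(\bU)}\le e^{-2\eta n}$.

Let $\Gamma_n'$ consist of the words $\bU\in\Gamma_n$ for which some $x\in X(\bU)$ satisfies $S_n\ip qF(x)\ge-\eta n$. For such a word, $-sv(\bU)\le-sS_nv(x)\le g(\bU)+\eta n$. Hence
\[
\sum_{\bU\in\Gamma_n'}e^{-sv(\bU)}\le e^{-\eta n}.
\]
On $K_\alpha$ we have $\frac1nS_nF\to0$, so $\bigcup_{n\ge N}\Gamma'_n$ covers $K_\alpha$ for every large $N$. Since $\sum_{n\ge N}e^{-\eta n}\to0$, we get $\dim_vK_\alpha\le s<\delta$, a contradiction.
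\end{proof}

\subsection{Proofs of Theorems~\ref{thmD} and~\ref{thmA}}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Let $(\alpha,\delta)$ be either $(\tilde\alpha,\tilde h)$ or $(\hat\alpha,\hat h)$. Lemma~\ref{level}(1) gives $q$ such that $\mu=m_{\ip qF-\delta v}$ lies in $\cG_\alpha$. By Lemma~\ref{cover},
\[
h_\mu(f)-\delta\int v\,d\mu=P\big(\ip qF-\delta v\big)\ge0.
\]
By \eqref{dimv} and Corollary~\ref{ivt}, applied with $c(\nu)=1/\int v\,d\nu$, some measure in $\cG_\alpha$ has $v$-dimension exactly $\delta$. This provides $\mu_0,\mu_1\in\cG$ satisfying item 3.

Join them by Lemma~\ref{join} with $W=\{\varphi_1,\dots,\varphi_d,\psi_1,\dots,\psi_d,v\}$. Items 1 and 4 follow from part (1) of that lemma. Ergodicity and item 5 follow from Proposition~\ref{standard}(3). By \eqref{dimv}, $\dim_v\mu_t$ is analytic. Finally, the function
\[
t\mapsto h_{\mu_t}(f)-\min\{\tilde h,\hat h\}\int v\,d\mu_t
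\]
is concave and is nonnegative at $0$ and $1$. It is therefore nonnegative on $[0,1]$, which completes item 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
This is Theorem~\ref{thmD} with $v=\psi_1=\dots=\psi_d\equiv1$.
\end{proof}

\section{Paths with prescribed averages and Hausdorff dimension}\label{dimension}

In the setting of Theorem~\ref{thmB}, the functions
\[
\ell^u=\frac{\log|\det Df|_{E^u}|}{\dim E^u},\qquad
\ell^s=-\frac{\log|\det Df|_{E^s}|}{\dim E^s}
\]
are H\"older \cite[\S19.1]{KH}. Their integrals $a(\mu)=\int\ell^u\,d\mu$ and $b(\mu)=\int\ell^s\,d\mu$ are positive on $\Mf$. Put $c=1/a+1/b$ and $D(\mu)=c(\mu)h_\mu(f)$. As in \cite{HT}, we use the dimension formula for average conformal sets \cite{WC}: $\dim_H\mu=D(\mu)$ for every ergodic $\mu$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $(\alpha,\delta)$ be either $(\tilde\alpha,\tilde h)$ or $(\hat\alpha,\hat h)$, and let $F=\Phi-\alpha$. The upper semicontinuous function $D$ attains its maximum on the compact set $\cP^{-1}(\alpha)$ at some $\nu$, and $D(\nu)\ge\dim_H(\alpha)\ge\delta$. Put
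\[
\theta=\frac{b(\nu)}{a(\nu)+b(\nu)},\qquad w=\theta^2\ell^u+(1-\theta)^2\ell^s.
\]
The identity
\[
\theta^2a+(1-\theta)^2b=\frac{ab}{a+b}+\frac{(\theta a-(1-\theta)b)^2}{a+b}
\]
shows that $\int w\,d\mu\ge1/c(\mu)$ for all $\mu\in\Mf$, with equality at $\nu$. By Lemma~\ref{level}(1), some $\mu=m_{\ip qF-\delta w}$ lies in $\cG_\alpha$. Since $F$ has integral zero for both $\mu$ and $\nu$,
\[
h_\mu(f)-\frac{\delta}{c(\mu)}\ \ge\ h_\mu(f)-\delta\int w\,d\mu\ \ge\ h_\nu(f)-\delta\int w\,d\nu\ \ge\ 0.
\]
Thus $D(\mu)\ge\delta$, and by Corollary~\ref{ivt} some measure in $\cG_\alpha$ has Hausdorff dimension $\delta$.

Join the two measures so obtained by Lemma~\ref{join} with $W=\{\varphi_1,\dots,\varphi_d\}$. Along this path $a$, $b$ and the entropy are analytic, and hence so is $\dim_H\mu_t$. The other assertions follow from Lemma~\ref{join}(1) and Proposition~\ref{standard}(3).
\end{proof}

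\section{Paths with prescribed center Lyapunov exponents and entropy}\label{center}

We keep the reduction of \cite[Section~5]{HT}. It rests on three known facts about a diffeomorphism satisfying the hypotheses of Theorem~\ref{thmC}.
\begin{enumerate}
\item[(i)] Every point of $(0,\chi_{\max})$ is the center exponent of an ergodic measure, and $H$ is continuous on this interval \cite[Theorem~1]{DGZ}.
\item[(ii)] Given $\eta>0$ and finitely many ergodic measures $\nu_j$ with $\chi^c(\nu_j)>0$, there is one transitive locally maximal hyperbolic set $\Lambda$ carrying ergodic measures $\nu_j'$ with $|\chi^c(\nu_j')-\chi^c(\nu_j)|<\eta$ and $h_{\nu_j'}(f)>h_{\nu_j}(f)-\eta$ \cite[Remark~4.4, Lemma~4.7 and the proof of Lemma~4.13]{DGZ}.
\item[(iii)] The bundle $E^c$, and hence $\varphi^c$, is H\"older on $\Lambda$ \cite[Theorem~A.15]{BPS}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmC}]
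Replacing $f$ by $f^{-1}$ if necessary, assume that $\tilde\chi,\hat\chi>0$. Let $(\chi,\delta)$ be either $(\tilde\chi,\tilde h)$ or $(\hat\chi,\hat h)$. By (i) there are two ergodic measures of entropy greater than $\delta$ whose center exponents are positive and lie strictly on opposite sides of $\chi$. By (ii) we may assume that all four measures are carried by one transitive locally maximal hyperbolic set $\Lambda$.

By (iii), Section~\ref{entropy} applies to $X=\Lambda$ and $\Phi=\varphi^c$. The value $\chi$ is interior to $\cP(\mathcal M_f(\Lambda))$, and a convex combination $\nu$ of the two measures has exponent $\chi$ and entropy greater than $\delta$. Lemma~\ref{level}(1) with $g=0$ gives $q\in\R$ and $\mu\in\cG_\chi$ with
\[
h_\mu(f)=P\big(q(\varphi^c-\chi)\big)\ge h_\nu(f)>\delta.
\]
By Corollary~\ref{ivt}, some measure in $\cG_\chi$ has entropy $\delta$. Lemma~\ref{join} with $W=\{\varphi^c\}$ joins the two measures so obtained by a path with the required properties.
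\end{proof}

\phantomsection
\end{document}
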